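\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}

\title[The optimal greedy constant of $L_p$]{The optimal greedy constant of the spaces $L_p[0,1]$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infimum of the greedy constants of all bases of $L_p[0,1]$, $1<p<\infty$, with its usual norm. It depends only on $p^*=\max\{p,p/(p-1)\}$ and is given by an explicit minimax formula. For $p^*\ge4$ it equals Choi's constant $c_p\sim p^*/2$, the least suppression unconditional constant of a basis of $L_p$. For $p\ne2$ close to $2$ it is strictly larger than $c_p$. The Haar system, which minimizes the unconditional constants, fails to minimize the greedy constant for every $p\ne2$. We construct a family of unbalanced Haar systems, independent of $p$, that approaches the infimum for all $p$ and attains it for $p\ge17$.
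\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\XX$ be a real or complex separable Banach space. By a \emph{basis} of $\XX$ we mean a family $\BB=(\xx_j)$ with dense linear span that has a total family $\BB^*=(\xx_j^*)$ of biorthogonal functionals, both families being bounded. For a finite set $A$ of indices we put
\[
S_Af=\sum_{j\in A}\xx_j^*(f)\,\xx_j,\qquad
\mathbf 1_{\varepsilon,A}=\sum_{j\in A}\varepsilon_j\xx_j\quad(|\varepsilon_j|=1).
\]
A finite set $G$ is a \emph{greedy set} of $f$ if $|\xx_j^*(f)|\ge|\xx_k^*(f)|$ whenever $j\in G$ and $k\notin G$. The \emph{greedy constant} $C_g[\BB,\XX]$ is the least $C\in[1,\infty]$ such that
\begin{equation}\label{Greedy}
\|f-S_Gf\|\le C\Big\|f-\sum_{j\in A}a_j\xx_j\Big\|
\end{equation}
for all $f$, all greedy sets $G$ of $f$, all $A$ with $|A|=|G|$, and all scalars $a_j$. A small perturbation of $f$ shows that fixing a rule to break ties gives the same constant. Konyagin and Temlyakov \cite{KT} called a basis \emph{greedy} if $C_g<\infty$, and proved that the greedy bases are those which are unconditional and democratic.

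We measure unconditionality by the \emph{suppression constant} $K_{su}=\sup_A\|S_A\|$ and by the \emph{lattice constant} $K_u$, the supremum of the norms of the maps $\xx_j\mapsto\varepsilon_j\xx_j$. We always have $K_{su}\le C_g$. To measure democracy, let $\varphi_m$ be the supremum of $\|\mathbf 1_{\varepsilon,A}\|$ over $|A|=m$, let $\varphi_m^*$ be the same quantity for $\BB^*$, and put
\begin{equation}\label{Bidem}
\Delta_{sb}[\BB,\XX]=\sup_m\frac{\varphi_m\varphi_m^*}{m}.
\end{equation}
This constant dominates the democracy, superdemocracy and bidemocracy constants of $\BB$.

We are concerned with $L_p=L_p[0,1]$, $1<p<\infty$. Write $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. Temlyakov \cite{Tem} proved that the normalized Haar system $\HH^{(p)}$ is greedy in $L_p$, and Kamont \cite{Kam} extended this to general Haar systems. Albiac, Ansorena and Bern\'a \cite{AAB} showed that $C_g[\HH^{(p)},L_p]\approx p^*$. In particular, their Proposition~1.2 gives
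\begin{equation}\label{HaarLower}
C_g[\HH^{(p)},L_p]\ge d_p:=\frac{2^{1-1/p^*}-1}{2^{1/p^*}-1}.
\end{equation}

One can try to improve a greedy constant by changing the norm or by changing the basis. The first question, raised in \cite{AW}, is now settled for $L_p$. Under suitable equivalent norms the Haar system becomes $(1+\varepsilon)$-greedy \cite{DKOSZ}, and even $1$-greedy \cite{AABB}; see also \cite{MA}. Here we keep the norm in which the error is measured and ask for
\begin{equation}\label{SpaceConstant}
C_g(L_p)=\inf\{C_g[\BB,L_p]\colon\BB\text{ is a basis of }L_p\}.
\end{equation}

For the unconditional constants the answer is classical. It combines the reproducibility of the Haar system, due to Olevski\u{\i} and to Lindenstrauss and Pe{\l}czy\'nski \cite{Ol,LP}, with sharp martingale inequalities of Burkholder and Choi. Put $c_p=K_{su}[\HH^{(p)},L_p]$, so that $c_p=c_{p'}$.

\begin{theorem}[\cite{B84,B88,Choi}]\label{Classical}
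Every unconditional basis of $L_p$ satisfies $K_u\ge p^*-1$ and $K_{su}\ge c_p$, with equality for every basis of martingale differences. Moreover, as $p^*\to\infty$,
\[
c_p=\frac{p^*}2+\frac12\log\frac{1+e^{-2}}2+O(1/p^*).
\]
\end{theorem}

Our main result is the counterpart of this theorem for the greedy algorithm. For $q>2$ and $s\in\RR$ let
\[
w_q(s)=\tfrac12M^{q-2}\big(qs-(q-2)M^2\big),\qquad M=\max\{1,|s|\}.
\]

\begin{theorem}\label{Main}
Let $1<p<\infty$, $p\ne2$, and $q=p^*$. Then
\begin{equation}\label{Formula}
C_g(L_p)^q=\inf_{\lambda,t>0}\max\left\{\frac\lambda2\Big(\frac{q-1}{q-2}\Big)^{q-1},\ \sup_{s\ne1}\frac{1-\lambda w_q(s/t)}{|1-s|^q}\right\}.
\end{equation}
If $p^*\ge4$, then $C_g(L_p)=c_p$. If $p$ is close enough to $2$, then $C_g(L_p)>c_p$.
\end{theorem}

Thus, for $p^*\ge4$, the best constant for the nonlinear inequality \eqref{Greedy} is no larger than the best constant for coordinate projections. Unlike in Theorem~\ref{Classical}, the Haar system is not extremal for any $p\ne2$ (Corollary~\ref{NotHaar}). Its place is taken by the following systems.

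\begin{theorem}\label{Systems}
There are orthogonal martingale difference sequences $\EE_\delta$, $0<\delta<1$, consisting of step functions, whose $L_p$-normalizations $\EE_\delta^{(p)}$ are monotone Schauder bases of $L_p$ and satisfy
\[
\lim_{\delta\to0}C_g[\EE_\delta^{(p)},L_p]=C_g(L_p),\qquad
\lim_{\delta\to0}\Delta_{sb}[\EE_\delta^{(p)},L_p]=1
\]
for every $1<p<\infty$. If $p\ge17$ and $\delta$ is small enough, depending on $p$, then
\[
C_g[\EE_\delta^{(p)},L_p]=K_{su}[\EE_\delta^{(p)},L_p]=c_p.
\]
\end{theorem}

We do not know whether the infimum is attained for the remaining $p\ne2$.

The general estimate $C_g\le K_{su}+\Delta_{sb}$ from \cite{AAB} cannot give a bound below $c_p+1$, so unconditionality and democracy have to be treated together. To pass from the right-hand side of \eqref{Greedy} to the left-hand side, one suppresses some coefficients and moves others to new positions. The main point of the paper is that in $L_p$ the cost of doing both is governed by one family of linear operators. Let $\PP$ be the set of finite-rank Haar coordinate projections that annihilate the constants. For $P,Q\in\PP$ define, on the real space $L_p\oplus_pL_p$,
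\begin{equation}\label{Gamma}
T_{P,Q}(f,g)=\Big(Pf,\ Qg+\int_0^1f\Big),\qquad
\gamma_p=\sup_{P,Q\in\PP}\|T_{P,Q}\|.
\end{equation}

In Section~\ref{SecExtremal} we compute $\gamma_p$ by Burkholder's method of separately concave majorants \cite{B84,B91}. Section~\ref{SecLower} shows that every basis has $C_g\ge\gamma_p$. In Section~\ref{SecUpper} we construct $\EE_\delta$ and prove the matching upper estimate. We refer to \cite{AK} for standard facts on bases, type and cotype.

\section{An extremal problem for pairs of Haar projections}\label{SecExtremal}
\noindent
In this section the scalars are real. After interchanging the two coordinates, the adjoint of $T_{P,Q}$ becomes $T_{Q,P}$. Hence $\gamma_p=\gamma_{p'}$. Orthogonality gives $\gamma_2=1$.

For $c>0$ put $V_c(a,b)=|a|^p-c^p|a+b|^p$. We call $U\colon\RR^2\to\RR$ a \emph{$c$-majorant} if it is concave in each variable separately, $U\ge V_c$, and $U(\tau a,\tau b)=|\tau|^pU(a,b)$ for all real $\tau$. Such a function is nonpositive on both axes, where it is even and concave. We set
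\[
\alpha(U)=\sup_bU(1,b),\qquad\beta(U)=-U(0,1).
\]
Note that $\alpha(U)\ge1$ and $\beta(U)\le c^p$.

\begin{lemma}\label{Bellman}
A $c$-majorant exists if and only if $c\ge c_p$. A $c$-majorant with $\alpha(U)\le\beta(U)$ exists if and only if $c\ge\gamma_p$. In particular, $c_p\le\gamma_p$.
\end{lemma}

\begin{proof}
Define
\[
U_c(a,b)=\sup\int_0^1V_c(a+Pf,\,b+f-Pf),
\]
where $P$ runs over $\PP$ and $f$ over the Haar polynomials with mean zero. Adding the Haar terms of $f$ in their natural order changes only one argument at each step. Therefore $U_c\le U$ for every $c$-majorant $U$. Since $U\le0$ on the axes, the existence of $U$ implies $c\ge c_p$.

Conversely, suppose that $U_c(0,0)=0$, as happens when $c\ge c_p$ or $c\ge\gamma_p$. The function $U_c$ is homogeneous and dominates $V_c$. Placing two competitors on the two halves of $[0,1]$ shows that it is midpoint concave in each variable. It follows that $U_c$ is finite, first on the axes and then everywhere. Being locally bounded below, it is separately concave. Thus $U_c$ is the least $c$-majorant.

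Finally, the supremum of $\|T_{P,Q}(f,g)\|^p-c^p\|(f,g)\|^p$, over $P,Q$ and Haar polynomials with $\int f=a$ and $\int g=a+b$, is $U_c(0,a)+U_c(a,b)$. This is nonpositive for all $a,b$ exactly when $U_c$ is a $c$-majorant with $\alpha(U_c)\le\beta(U_c)$.
\end{proof}

\begin{remark}\label{Complex}
Finite separately concave functions are locally Lipschitz. By homogeneity, a $c$-majorant with $\alpha=\alpha(U)<\infty$ and $\beta=\beta(U)$ therefore satisfies
\begin{equation}\label{Properties}
\begin{gathered}
U(a,b)\le\alpha|a|^p,\qquad U(0,b)=-\beta|b|^p,\\
|U(\zeta)-U(\zeta')|\le L(|\zeta|+|\zeta'|)^{p-1}|\zeta-\zeta'|
\end{gathered}
\end{equation}
for some $L$. When $a$ and $b$ are complex we replace $U(a,b)$ by
\[
\Big(\int_0^{2\pi}|\cos\phi|^p\,d\phi\Big)^{-1}\int_0^{2\pi}U\big(\operatorname{Re}(e^{i\phi}a),\operatorname{Re}(e^{i\phi}b)\big)\,d\phi.
\]
This function is again separately concave and homogeneous, dominates $V_c$, and satisfies \eqref{Properties}.
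\end{remark}

For the rest of the section we assume $p>2$. Burkholder proved \cite{B88,B91} that
\[
F(x,y)=p(1-1/p)^{p-1}\big(|y|-(p-1)|x|\big)(|x|+|y|)^{p-1}
\]
dominates $|y|^p-(p-1)^p|x|^p$ and is concave in each direction $(h,k)$ with $|k|\le|h|$. So $F(a+b,a)$ is a $(p-1)$-majorant. It has $\alpha=F(0,1)$ and $\beta=(p-1)F(0,1)$, whence
\begin{equation}\label{Crude}
\gamma_p\le p-1.
\end{equation}

For the exact value we use dilations of the same function, written in other coordinates. Put
\[
W(a,b)=-\tfrac12M^{p-2}\big((p-2)M^2+pab\big),\qquad M=\max\{|a|,|b|\}.
\]
Then $W(1,-s)=w(s):=w_p(s)$. The function $w$ is concave on each of $(-\infty,-1]$, $[-1,1]$ and $[1,\infty)$. Its derivative is continuous at $1$ and jumps down at $-1$. Hence $W$ is separately concave. The maximum of $w$ is
\[
\mu=\frac12\Big(\frac{p-1}{p-2}\Big)^{p-1}.
\]
Given $\lambda,t>0$, let $W_{\lambda,t}(a,b)=\lambda W(a,b/t)$ and
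\[
z_1=\frac{p-2}p\,t,\qquad z_0=\frac{p-1}{p-2}\,t,\qquad z_2=\frac p{p-2}\,t.
\]
The function $w(s/t)$ is nonnegative exactly on $[z_1,z_2]$, and it peaks at $z_0$. Also,
\begin{align}
W_{\lambda,t}(1,-s)&=\frac{\lambda p}{2t}(s-z_1),&&|s|\le t,\label{Line1}\\
W_{\lambda,t}(r,-1)&=\ell(r):=\frac{\lambda p}{2t^{p-1}}\Big(r-\frac1{z_2}\Big),&&|r|\le1/t.\label{Line2}
\end{align}
The line $\ell$ is the tangent to $\mu\lambda|r|^p$ at $r=1/z_0$.

Fix $c\ge1$, and let $v(s)=V_c(1,-s)=1-c^p|1-s|^p$. This concave function is nonnegative exactly on $I_c=[1-1/c,1+1/c]$. We say that the pair $(\lambda,t)$ \emph{dominates at $s$} if $\lambda w(s/t)\ge v(s)$. Domination on $I_c$ forces
\begin{equation}\label{Zeros}
z_1\le1-1/c,\qquad z_2\ge1+1/c.
\end{equation}

\begin{lemma}\label{Lowering}
Suppose that $(\lambda,t)$ dominates on a set $E\supseteq I_c$. Then the pair $(\min\{\lambda,2ct\},t)$ dominates on $E\cup[-t,t]$.
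\end{lemma}

\begin{proof}
Off $I_c$ we have $v<0$, so decreasing the first parameter preserves domination there. It thus suffices to show that $(2ct,t)$ dominates on $I_c\cup[-t,t]$. For $|s|\le t$, \eqref{Line1}, \eqref{Zeros} and the concavity of $v$ give
\[
2ct\,w(s/t)=pc(s-z_1)\ge pc(s-1+1/c)\ge v(s).
\]
For $s\in I_c$ with $s\ge t$, put $y=c(s-1)\in[-1,1]$. Then
\begin{align*}
2ct\,w(s/t)&=pcs\Big(\frac st\Big)^{p-2}\Big(1-\frac s{z_2}\Big)\ge p\,\frac{(c+y)(1-y)}{c+1}\\
&\ge\frac p2(1-y^2)\ge1-|y|^p=v(s).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{ToPair}
If $U$ is a $c$-majorant, then some pair with $\lambda\le2ct$ and $\mu\lambda\le\alpha(U)$ dominates on $\RR$.
\end{lemma}

\begin{proof}
The functions $u(s)=U(1,-s)$ and $\tilde u(r)=U(r,-1)$ are concave. They satisfy $u(s)=|s|^p\tilde u(1/s)$ and $u(0)\le0<1\le u(1)$. If $\tilde u(0)=0$, then $\tilde u(r)\ge r$ on $[0,1]$. This gives $u(s)\ge s^{p-1}$ for $s\ge1$, contradicting concavity. Hence $\tilde u(0)<0$, and $u$ attains its maximum $\alpha=\alpha(U)$ at a positive point. Choose $t$ so that this point is $z_0$, and put $\lambda=\alpha/\mu$.

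The concave function $\tilde u$ lies below $\alpha|r|^p$ and touches it at $r_0=1/z_0$. Therefore $\tilde u\le\ell$, and $(\lambda,t)$ dominates for $|s|\ge t$.

Next let $s<t$ be an interior point of $I_c$. Then $u(s)>0$, and so $u(t)>0$ because $s<t<z_0$. At $r=1/t>r_0$, concavity gives
\[
\frac{\tilde u'_+(r)}{\tilde u(r)}\le\frac{1-\ell(r_0)/\tilde u(r)}{r-r_0}\le\frac{1-\ell(r_0)/\ell(r)}{r-r_0}=\frac{pt}2.
\]
Equivalently, $u'_-(t)/u(t)\ge p/(2t)$. Consequently
\[
0<u(s)\le u(t)+u'_-(t)(s-t)\le u(t)w(s/t).
\]
As $u(t)\le\lambda$, we obtain $v(s)\le u(s)\le\lambda w(s/t)$. By continuity the pair dominates on $I_c$, and Lemma~\ref{Lowering} finishes the proof.
\end{proof}

\begin{lemma}\label{FromPair}
Let $1\le c\le p-1$. If some pair with $\mu\lambda\le c^p$ dominates on $[1-1/c,\infty)$, then there is a $c$-majorant $U$ with $\alpha(U)\le c^p=\beta(U)$.
\end{lemma}

\begin{proof}
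Consider the pairs that dominate on $[1-1/c,\infty)$ and satisfy $\lambda\le\min\{2ct,c^p/\mu\}$. They form a closed set, which is nonempty by Lemma~\ref{Lowering}. On this set $\lambda\ge1/\mu$ and $t\ge(p-2)/p$, so we may choose such a pair with $t$ minimal. Observe that domination on $[1,\infty)$ alone implies
\begin{equation}\label{Peak}
z_0=\frac{p-1}p\,z_2\ge\frac{p-1}p\Big(1+\frac1c\Big)\ge1.
\end{equation}

We claim that $W_{\lambda,t}(r_2,-1)=V_c(r_2,-1)$ for some $r_2\in[0,1]$. If not, then by compactness $(\lambda,t')$ dominates on $[1,\infty)$ for some $t'<t$. Applying \eqref{Peak} to $t'$ gives $w(s/t')\ge w(s/t)$ for $0\le s\le1$. So $(\lambda,t')$ dominates on $[1-1/c,\infty)$, and Lemma~\ref{Lowering} contradicts the minimality of $t$. This proves the claim. Put $s_2=1/r_2\in[1,\infty]$.

The zero of the tangent to $v$ at $s\le1-1/c$ depends continuously on $s$. It equals $1-1/c$ at the endpoint and tends to $-\infty$ with $s$. Hence there is $s_1\le z_1$ at which the tangent is $k(s-z_1)$, and $k\ge pc\ge\lambda p/(2t)$. Define $U$ by homogeneity, by $U(0,1)=-c^p$, and by
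\[
U(1,-s)=\begin{cases}
k(s-z_1),&s_1\le s\le z_1,\\
\lambda w(s/t),&z_1\le s<s_2,\\
v(s),&\text{otherwise.}
\end{cases}
\]
Then $U$ is continuous, $U\ge V_c$, and $\alpha(U)\le\mu\lambda\le c^p=\beta(U)$. It remains to check separate concavity.

We begin with the three pieces. For $a>0$ the first is $-ka^{p-1}(b+z_1a)$. It is affine in $b$, and concave in $a$ where $s=-b/a\le t$. The second piece is $W_{\lambda,t}$. The third, $V_c$, is concave in $b$, and it is concave in $a$ where
\begin{equation}\label{Concave}
c^p|1-s|^{p-2}\ge1.
\end{equation}
Condition \eqref{Concave} holds for $s\le1-1/c$. If $s_2<\infty$, the concave function $W_{\lambda,t}(\cdot,-1)$ touches $V_c(\cdot,-1)$ from above at $r_2$. So \eqref{Concave} holds at $s_2$, and hence on $[s_2,\infty)$.

We turn to the junctions. Along the ray $s=z_1$ the kink is concave, because $k\ge\lambda p/(2t)$. The pieces meet tangentially at $s_1$ if $s_1<z_1$, and at $s_2$ if $s_2<\infty$. If $s_2=\infty$, the left derivative of $U(\cdot,-1)$ at $0$ is $pc^p$. Its right derivative is $p\mu\lambda z_0^{1-p}$, which is at most $pc^p$ by \eqref{Peak}. So this junction is concave as well.
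\end{proof}

\begin{proposition}\label{Value}
For $p>2$, the right-hand side of \eqref{Formula} equals $\gamma_p^p$. Moreover, $\gamma_p=c_p$ for $p\ge4$, and $\gamma_p>c_p$ for $p$ close to $2$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\Gamma^p$. Then $\Gamma$ is the infimum of those $c$ for which a pair with $\mu\lambda\le c^p$ dominates on $\RR$; domination at $0$ forces $c\ge1$. Lemmas~\ref{Bellman} and~\ref{ToPair} give $\Gamma\le\gamma_p$. If $\Gamma<c<\gamma_p$, then $c\le p-1$ by \eqref{Crude}, and Lemmas~\ref{FromPair} and~\ref{Bellman} give the contradiction $c\ge\gamma_p$. Thus $\Gamma=\gamma_p$.

By \eqref{Zeros}, a pair that dominates on $I_c$ and has $\lambda\le2ct$ satisfies
\begin{equation}\label{Height}
\mu\lambda\le\frac{p(c-1)}{p-2}\Big(\frac{p-1}{p-2}\Big)^{p-1}.
\end{equation}
Take $c=c_p$ and the pair given by Lemma~\ref{ToPair}. Elementary calculus gives $c-1\le c^p(p-1)^{p-1}/p^p$, so
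\[
\mu\lambda\le\frac{c^p}{p-2}\Big(1+\frac1{p(p-2)}\Big)^{p-1}\le\frac{e^{1/(p-2)}}{p-2}\,c^p.
\]
For $p\ge4$ this is less than $c^p$. Hence $\gamma_p=c_p$.

Finally, take $t=1/2$ and $\lambda=c=2p/(p+2)$. Then $z_1=1-1/c$ and \eqref{Line1} is tangent to $v$, so the pair dominates on $[-t,t]$. As $p\to2$ we have $\ell(r)\to2r$ and $V_c(r,-1)\to2r-1$, uniformly for $|r|\le2$. So $W_{\lambda,t}$ is a $c$-majorant when $p$ is close to $2$, and then $c_p\le2p/(p+2)$. On the other hand, testing \eqref{Gamma} with $f=1$ and $g$ the first nonconstant Haar function gives $\gamma_p\ge2^{1-2/p}$. Both bounds equal $1$ at $p=2$, where their derivatives are $1/4$ and $(\log2)/2>1/4$, respectively.
\end{proof}

\section{A lower estimate for arbitrary bases of $L_p$}\label{SecLower}
\noindent
Throughout this section $p\ne2$ and $\BB$ is a greedy, hence unconditional, basis of $L_p$. We adapt the gliding hump argument of \cite{Ol,LP}, which needs two additions here. The Haar system has to be reproduced on top of two almost disjoint sums $\mathbf 1_{\varepsilon,G}$ and $\mathbf 1_{\varepsilon,B}$. Also, the blocks that reproduce it must have small coefficients.

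\begin{lemma}\label{Disjoint}
For every $\eta>0$ there are disjoint finite sets $G,B$ with $|G|=|B|$, signs $\varepsilon$, and disjointly supported simple functions $\phi,\psi$ of the same norm $N>0$, such that
\[
\|\mathbf 1_{\varepsilon,G}-\phi\|_p\le\eta N,\qquad\|\mathbf 1_{\varepsilon,B}-\psi\|_p\le\eta N.
\]
\end{lemma}

\begin{proof}
We use two facts that go back to Kadec and Pe{\l}czy\'nski \cite{KP}; see also \cite{AK}. First, if $q>2$, a semi-normalized unconditional basic sequence in $L_q$ whose $L_2$-norms are bounded below is equivalent to the unit vector basis of $\ell_2$. Since $L_q$ is not isomorphic to $\ell_2$, there is a sequence of indices along which $\|\xx_n\|_2\to0$ if $p>2$, and $\|\xx_n^*\|_2\to0$ if $p<2$.

Second, by the subsequence splitting lemma we may assume that $\xx_n=y_n+z_n$, where the $y_n$ are disjointly supported and $(|z_n|^p)$ is equi-integrable. We may also assume that $\|y_n\|_p$ has a limit $\nu$.

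If $p>2$, then $z_n\to0$ in measure, hence in norm. So $\nu>0$, and we take for $G$ and $B$ two singletons far along the sequence.

Let $p<2$. For each $\sigma>0$ there is $R$ such that every $z_n$ is the sum of a function bounded by $R$ and a function of norm at most $\sigma$. It follows that $\xx_n^*(z_n)\to0$. Thus $\xx_n^*(y_n)\to1$ and $\nu>0$. Since $L_p$ has type $p$, any $m$ of the functions $z_n$ admit signs such that
\[
\Big\|\sum\varepsilon_nz_n\Big\|_p\le Rm^{1/2}+\sigma m^{1/p}.
\]
Take $\sigma$ small, then $m$ large, and then disjoint sets $G,B$ of size $m$ far along the sequence.

In both cases put $N=\nu|G|^{1/p}$. We obtain $\phi$ and $\psi$ by approximating $\sum_G\varepsilon_ny_n$ and $\sum_B\varepsilon_ny_n$ with simple functions of norm $N$, without enlarging their supports.
\end{proof}

The next lemma is a narrowness property, in the sense of \cite{PP}, of the coefficient map into $c_0$.

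\begin{lemma}\label{Narrow}
Let $\phi$ be a simple function and $\eta>0$. There is a $\{-1,1\}$-valued function $r$, with mean zero on each level set of $\phi$, such that $\sup_j|\xx_j^*(\phi r)|\le\eta$.
\end{lemma}

\begin{proof}
Assume $\|\phi\|_p=1$ and put $q=\max\{p,2\}$. By cotype and unconditionality, the coefficient map from $L_p$ to $\ell_q$ is bounded, with norm $K$ say. Divide the level sets of $\phi$ into finitely many sets $E_i$ with $\|\phi\chi_{E_i}\|_p\le\tau$. Choose real functions $r_i$ of mean zero with $|r_i|=\chi_{E_i}$, and put $a_{ji}=\xx_j^*(\phi r_i)$. Then $|a_{ji}|\le K\tau$ and $\sum_i|a_{ji}|\le K$, so
\[
\sigma_j^2:=\sum_i|a_{ji}|^2\le K^2\tau.
\]
Let $r=\sum_i\pm r_i$ with independent random signs. We have
\[
\sum_j\sigma_j^q\le\mathbb E\sum_j|\xx_j^*(\phi r)|^q\le K^q.
\]
Khintchine's inequality now gives
\[
\mathbb E\sum_j|\xx_j^*(\phi r)|^{q+2}\le C_q\sum_j\sigma_j^{q+2}\le C_qK^{q+2}\tau.
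\]
It suffices to take $\tau$ small.
\end{proof}

\begin{proposition}\label{Lower}
$C_g[\BB,L_p]\ge\gamma_p$.
\end{proposition}

\begin{proof}
Let $G,B,E,F$ be pairwise disjoint finite sets with $|G|=|B|$. Let $y$ be spanned by the basis vectors indexed by $E$, with coefficients of modulus at most $1$, and let $z$ be spanned by those indexed by $F$. Then $G\cup F$ is a greedy set of $\mathbf 1_{\varepsilon,G\cup B\cup F}+y$. Applying \eqref{Greedy} with $A=B\cup F$ gives, for every scalar $\kappa$,
\begin{equation}\label{Test}
\|\mathbf 1_{\varepsilon,B}+y\|_p\le C_g\|\mathbf 1_{\varepsilon,G}+\kappa\mathbf 1_{\varepsilon,B}+y+z\|_p.
\end{equation}

Fix $P,Q\in\PP$ and real Haar polynomials $f,g$ with $\int f=1$. Fix a finite tree of dyadic intervals $I$ that carries their expansions, and let $h_I$ be the $L_\infty$-normalized Haar functions. Given $\eta>0$, apply Lemma~\ref{Disjoint}.

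We construct sets $E_I$, starting from the support $E_{[0,1)}$ of $\phi$. Once $E_I$ is known, Lemma~\ref{Narrow} applied to $\phi\chi_{E_I}$ gives a sign $r_I$ on $E_I$. The sets where $r_I=\pm1$ are assigned to the halves of $I$ where $h_I=\pm1$. Each step bisects every level set of $\phi$ in $E_I$. Hence the linear map given by
\[
\Phi1=\phi,\qquad\Phi h_I=\phi\chi_{E_I}r_I
\]
multiplies all $L_p$-norms by $N$. We construct $\Psi$ from $\psi$ in the same way.

List the functions $\Phi h_I$ and $\Psi h_I$ as $d_1,\dots,d_n$, in the order in which they are chosen, and put $\Sigma_0=G\cup B$. At step $i$ we take the coefficients of $d_i$ to be at most $\eta$, and so small that $\|S_{\Sigma_{i-1}}d_i\|_p\le\eta N$. We then choose a finite set $\Sigma_i\supseteq\Sigma_{i-1}$ with $\|d_i-S_{\Sigma_i}d_i\|_p\le\eta N$. The blocks $S_{\Sigma_i\setminus\Sigma_{i-1}}d_i$ lie within $2\eta N$ of the $d_i$. Their index sets are pairwise disjoint and miss $G\cup B$.

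Replace each $d_i$ by its block in the expansion of $\Phi f+\Psi g$. Let $y$ be the sum of the resulting terms that are retained by $P$ or $Q$, respectively, and let $z$ be the sum of the other block terms. For small $\eta$ the coefficients of $y$ have modulus at most $1$. So \eqref{Test}, with $\kappa=\int g$, gives
\[
\|\Phi(Pf)+\Psi(1+Qg)\|_p\le C_g\|\Phi f+\Psi g\|_p+O(\eta N),
\]
where the implied constant does not depend on $\eta$. Since $\phi$ and $\psi$ are disjointly supported, dividing by $N$ and letting $\eta\to0$ yields $\|T_{P,Q}(f,g)\|\le C_g\|(f,g)\|$. Multiples of such pairs $(f,g)$ are dense in $L_p\oplus_pL_p$.
\end{proof}

\section{Estimates for unbalanced Haar systems}\label{SecUpper}
\noindent
Fix $0<\delta<1$. For an interval $I=[x,x+|I|)$ and $k\ge1$ put
\[
I^k=[x,x+k^{-\delta}|I|),\qquad I_k=I^k\setminus I^{k+1}.
\]
We call the intervals $I_k$ the \emph{children} of $I$. They partition $I\setminus\{x\}$. Let $\JJ$ be the set of proper descendants of $[0,1)$. For $J=I_k\in\JJ$ write
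\[
\hat J=I^k,\qquad J'=I^{k+1},\qquad\theta_J=\frac{|J|}{|J'|}=\Big(1+\frac1k\Big)^\delta-1.
\]
Then $\delta/(2k)\le\theta_J\le\delta/k$ and $|J|\le\delta|I|$. Define
\[
e_0^{(p)}=1,\qquad e_J^{(p)}=|J|^{-1/p}(\chi_J-\theta_J\chi_{J'}),\quad J\in\JJ.
\]
Enumerate $\JJ_0=\{0\}\cup\JJ$, starting with $0$, so that each $I_k$ comes after $I$ and after $I_{k-1}$ whenever these belong to $\JJ$. We denote this order by $\prec$.

The function $e_J^{(p)}$ has mean zero and splits the atom $\hat J$ of the algebra generated by its predecessors. The intervals of generation $n$ have length at most $\delta^n$ and cover almost all of $[0,1]$. So we have a complete martingale difference sequence, hence a monotone Schauder basis of $L_p$. Its coordinate functionals are $1$ and $e_J^{(p')}/(1+\theta_J)$, and $\|e_J^{(p)}\|_p^p=1+\theta_J^{p-1}$. We let $\EE_\delta^{(p)}$ be its normalization, and $\EE_\delta=\EE_\delta^{(2)}$.

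The proof of the next lemma uses the summation along nested intervals that is standard for the Haar system; compare \cite[Proposition~3.1]{AAB}. The decay of $\theta_{I_k}$ with $k$ is what makes the negative parts of the basis functions negligible.

\begin{lemma}\label{Geometry}
Let $1<q<\infty$. There is $\varepsilon=\varepsilon(q,\delta)$, tending to $0$ with $\delta$, for which the following hold.
\begin{itemize}
\item[(a)] For $J\in\JJ$ we have $\sum_{K\prec J}|e_K^{(q)}|\le\varepsilon|J|^{-1/q}$ on $\hat J$.
\item[(b)] For finite $A\subseteq\JJ$ we have $\|\sum_{J\in A}\theta_J|J|^{-1/q}\chi_{\hat J}\|_q\le\varepsilon|A|^{1/q}$.
\item[(c)] For finite $A\subseteq\JJ_0$ we have $\|\sum_{J\in A}|e_J^{(q)}|\,\|_q\le(1+\varepsilon)|A|^{1/q}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\le k$ we have $|I_k|/|I_i|\le2i/k$. Therefore
\begin{equation}\label{Siblings}
\sum_{i\le k}\theta_{I_i}|I_i|^{-1/q}\le|I_k|^{-1/q}\sum_{i\le k}\frac\delta i\Big(\frac{2i}k\Big)^{1/q}\le2q\delta|I_k|^{-1/q}.
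\end{equation}
With $\kappa=(1-\delta^{1/q})^{-1}$, summing over $I$ and its ancestors gives
\begin{equation}\label{Ancestors}
\sum_{K\supseteq I}|K|^{-1/q}\le\kappa|I|^{-1/q}.
\end{equation}

Let $J=I_k$. The preceding functions that do not vanish on $\hat J$ correspond to $I$ and its ancestors, to their earlier siblings, and to the earlier siblings of $J$. Here $e_0^{(q)}$ corresponds to $[0,1)$. On $\hat J$, the sum of their moduli is at most
\[
\big((1+2q\delta)\kappa\delta^{1/q}+2q\delta\big)|J|^{-1/q}.
\]
This proves (a).

For (b), let $m_I$ be the number of children of $I$ in $A$, and let $T_I$ be their contribution to the sum. The term corresponding to $I_k$ has norm at most $2(\delta/k)^{1/q'}$, so
\[
\|T_I\|_q\le2q\delta^{1/q'}m_I^{1/q}.
\]
At a point where the sum is nonzero, let $I$ be the smallest interval with $m_I\ge1$ that contains the point. By \eqref{Siblings} and \eqref{Ancestors}, the proper ancestors of $I$ contribute at most $2q\delta\kappa|I|^{-1/q}$ there. Hence the $q$th power of the norm in (b) is at most
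\[
\sum_{m_I\ge1}\big\|T_I+2q\delta\kappa|I|^{-1/q}\chi_I\big\|_q^q\le(2q\delta^{1/q'}+2q\delta\kappa)^q|A|.
\]

Finally, \eqref{Ancestors} gives $(\sum_{J\in A}|J|^{-1/q}\chi_J)^q\le\kappa^q\sum_{J\in A}|J|^{-1}\chi_J$, where the index $0$ is read as $[0,1)$. Integrating and using (b) proves (c).
\end{proof}

Fix $p$ and write $e_J=e_J^{(p)}$. From now on $\varepsilon$ denotes a quantity that tends to $0$ with $\delta$, works in Lemma~\ref{Geometry} for both $p$ and $p'$, and satisfies $\varepsilon\ge\delta$ and $\|e_J\|_p\le1+\varepsilon$. We take $\delta$ so small that $\varepsilon\le1/2$. Part (c) gives
\begin{equation}\label{BidemLimit}
1\le\Delta_{sb}[\EE_\delta^{(p)},L_p]\le(1+\varepsilon)^3.
\end{equation}
Let $g=\sum\xi_Je_J$, and denote its mean on $\hat J$ by $g_{\hat J}$. Parts (c) and (b) with $q=p'$, together with H\"older's inequality, give
\begin{equation}\label{Dual}
\sum_{J\in A}|\xi_J|\le2|A|^{1/p'}\|g\|_p,\qquad
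\sum_{J\in A\cap\JJ}|J|^{1/p}|g_{\hat J}|\le\varepsilon|A|^{1/p'}\|g\|_p.
\end{equation}

We next rewrite \eqref{Greedy} for $\EE_\delta^{(p)}$. Let $G_0$ be a nonempty greedy set of $f$ and $|A|=|G_0|$. Let $y=f-S_{G_0}f=\sum a_Je_J$, and let $g=\sum\xi_Je_J$ differ from $f$ only on $A$. We may suppose that $y\ne0$ and, after scaling, that the smallest normalized coefficient of $f$ on $G_0$ has modulus $1$. The sets $G=G_0\setminus A$ and $B=A\setminus G_0$ have the same cardinality $m$, and
\begin{equation}\label{Data}
\begin{gathered}
|a_J|\le1\ \text{ for all }J,\qquad a_J\in\{0,\xi_J\}\ \text{ for }J\notin B,\\
a_J=0\ \text{ and }\ |\xi_J|\ge1-\varepsilon\ \text{ for }J\in G.
\end{gathered}
\end{equation}
Our task is to bound $\|y\|_p/\|g\|_p$ under these conditions.

Let $U$ be a $c$-majorant, complexified as in Remark~\ref{Complex} if necessary. Put
\[
\zeta_J=(a_J,\xi_J-a_J),\qquad\omega_J=|J|^{1/p}(y_{\hat J},g_{\hat J}-y_{\hat J}).
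\]
Telescoping along the partial sums of $(y,g-y)$ gives
\begin{equation}\label{Telescope}
\|y\|_p^p-c^p\|g\|_p^p\le\int_0^1U(y,g-y)=\sum_{J\in\JJ_0}D_J,
\end{equation}
where $D_0=U(\zeta_0)$ and, for $J\in\JJ$,
\begin{equation}\label{Increment}
D_J=U(\omega_J+\zeta_J)-U(\omega_J)+\frac{U(\omega_J-\theta_J\zeta_J)-U(\omega_J)}{\theta_J}.
\end{equation}
By separate concavity, $D_J\le0$ whenever $a_J\in\{0,\xi_J\}$. So only the indices in $B$ can contribute positive terms. We shall offset these against the terms indexed by $G$.

\begin{proposition}\label{Upper}
$\limsup_{\delta\to0}C_g[\EE_\delta^{(p)},L_p]\le\gamma_p$.
\end{proposition}

\begin{proof}
Let $c=\gamma_p$ and choose a $c$-majorant with $\alpha\le\beta$. In this proof $C$ denotes constants that depend only on $p$ and $U$. If $m=0$, then \eqref{Telescope} gives $\|y\|_p\le c\|g\|_p$. Otherwise put $M=m^{-1/p}\|g\|_p$. Applying \eqref{Dual} to $G$ gives $M\ge1/4$, that is, $m\le4^p\|g\|_p^p$.

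Fix $0<\eta<1/6$. Call $J\in G\cup B$ \emph{exceptional} if $|\xi_J|>M/\eta$, or if $J\ne0$ and $|J|^{1/p}|g_{\hat J}|>\varepsilon M/\eta$. By \eqref{Dual}, there are at most $6\eta m$ exceptional indices. Let $\tilde y$ be obtained from $y$ by deleting the corresponding terms. By Lemma~\ref{Geometry}(c),
\[
\|y-\tilde y\|_p\le2(6\eta m)^{1/p}\le C\eta^{1/p}\|g\|_p.
\]
We apply \eqref{Telescope} to $\tilde y$ and $g$. Now $D_J\le0$ for the exceptional indices as well.

For the other $J\in G\cup B$ we have $|\zeta_J|\le CM/\eta$. If $J\ne0$, Lemma~\ref{Geometry}(a) also gives $|\omega_J|\le C\varepsilon M/\eta$. Since $\theta_J\le\varepsilon$, it follows from \eqref{Properties} and \eqref{Increment} that
\[
D_J\le U(\zeta_J)+C(\varepsilon+\varepsilon^{p-1})(M/\eta)^p\le U(\zeta_J)+\eta M^p
\]
once $\delta$ is small in terms of $p$ and $\eta$. We may assume that $\varepsilon\le\eta$ too. Moreover, $U(\zeta_J)\le\alpha$ on $B$, while $U(\zeta_J)\le-\beta(1-\varepsilon)^p$ on $G$. Summing and using $\alpha\le\beta$, we get
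\begin{align*}
\|\tilde y\|_p^p-c^p\|g\|_p^p
&\le\alpha m-\beta(1-\varepsilon)^p(1-6\eta)m+2\eta mM^p\\
&\le C\eta\|g\|_p^p.
\end{align*}
Thus $C_g[\EE_\delta^{(p)},L_p]\le(c^p+C\eta)^{1/p}+C\eta^{1/p}$ for all small $\delta$.
\end{proof}

For large $p$ the terms indexed by $G$ are negative enough to absorb all the errors.

\begin{proposition}\label{Attained}
If $p\ge17$ and $\delta$ is small enough, then $C_g[\EE_\delta^{(p)},L_p]\le c_p$.
\end{proposition}

\begin{proof}
Let $c=c_p$. The proof of Proposition~\ref{Value} shows that Lemma~\ref{FromPair} applies. We use the function $U$ constructed there, with the same notation. Since $z_1/z_2=(1-2/p)^2$, \eqref{Zeros} gives
\[
c>\frac{p-1}2\ge8,\qquad z_1\ge1-\frac4p,\qquad t\ge\frac12.
\]
As $c\le p-1$, \eqref{Height} gives $\mu\lambda\le4p\le4^p$.

We claim that $c|1-s|\le4$ on $[s_1,s_2]$. Put $x=c(1-s_1)$. The tangent to $v$ at $s_1$ vanishes at $z_1$, so
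\[
x\Big(1-\frac1p\Big)\le x-\frac{x^p-1}{px^{p-1}}=c(1-z_1)\le\frac{4(p-1)}p.
\]
Thus $x\le4$. At the other contact point, comparing derivatives in the first variable gives
\[
pc^p(1-r_2)^{p-1}\le\frac{\lambda p}{2t^{p-1}}\le pc\,2^{p-2}.
\]
Hence $c(1-r_2)\le2$, so $r_2\ge3/4$ and $c(s_2-1)\le4$. The claim follows.

Put $H(a,b)=U(a,b)+c^p|a+b|^p$. By the claim,
\[
0\le H(a,b)\le\rho|a|^p,\qquad\rho:=2\cdot4^p<\sigma:=2^{1-p}c^p.
\]
Also $H(a,b)=|a|^p$ outside a cone $|b|\le C|a|$. Therefore $H$ has Lipschitz constant at most $C\tau^{p-1}$ on each strip $|a|\le\tau$. These bounds survive complexification.

Clarkson's inequality and convexity give the scalar estimate
\[
|x+h|^p\ge|x|^p+p|x|^{p-2}\operatorname{Re}(\bar xh)+2^{1-p}|h|^p.
\]
Insert $U=H-c^p|a+b|^p$ in \eqref{Increment} and apply this estimate to the second summand, where the linear terms cancel. By Lemma~\ref{Geometry}(a), the first coordinate of $\omega_J$ has modulus at most $\varepsilon$. Since $\theta_J\le\varepsilon$, we obtain
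\[
D_J\le\rho(|a_J|+\varepsilon)^p+C\varepsilon(1+|\xi_J|)-\sigma|\xi_J|^p.
\]
This bound also holds for $J=0$. By \eqref{Data}, as $\delta\to0$ we have $D_J\le\rho+o(1)$ on $B$ and $D_J\le-\sigma+o(1)$ on $G$, uniformly in $J$, $y$ and $g$. Since $|G|=|B|$ and $\rho<\sigma$, the sum in \eqref{Telescope} is nonpositive for small $\delta$.
\end{proof}

\begin{proof}[Conclusion of the proofs of Theorems~\ref{Main} and~\ref{Systems}]
Propositions~\ref{Lower} and~\ref{Upper} give
\[
C_g(L_p)=\gamma_p=\lim_{\delta\to0}C_g[\EE_\delta^{(p)},L_p],
\]
the lower bound being trivial for $p=2$. Theorem~\ref{Main} follows from Proposition~\ref{Value} and the identities $\gamma_p=\gamma_{p'}$ and $c_p=c_{p'}$. The remaining assertions of Theorem~\ref{Systems} follow from \eqref{BidemLimit}, Proposition~\ref{Attained} and Theorem~\ref{Classical}.
\end{proof}

It remains to compare the optimal constant with that of the Haar system.

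\begin{corollary}\label{NotHaar}
For every $p\ne2$,
\[
C_g(L_p)\le p^*-1<C_g[\HH^{(p)},L_p].
\]
As $p^*\to\infty$,
\[
C_g(L_p)=\frac{p^*}2+\frac12\log\frac{1+e^{-2}}2+O(1/p^*)
\]
and
\[
\liminf\frac{C_g[\HH^{(p)},L_p]}{C_g(L_p)}\ge\frac2{\log2}.
\]
\end{corollary}

\begin{proof}
The function $(2^x-1)/x$ is strictly increasing, so $d_p>p^*-1$ for $p\ne2$. Also $d_p\sim p^*/\log2$. Now use \eqref{HaarLower}, \eqref{Crude}, and Theorems~\ref{Classical} and~\ref{Main}.
\end{proof}

\section*{Annex: The constants used in the paper}
\begin{center}
\begin{tabular}{lll}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Reference}\\
\hline
$C_g[\BB,\XX]$&Greedy constant of a basis&\eqref{Greedy}\\
$C_g(L_p)$&Its infimum over all bases of $L_p$&\eqref{SpaceConstant}\\
$\Delta_{sb}$&Bidemocracy constant with signs&\eqref{Bidem}\\
$c_p$&Choi's constant&Theorem~\ref{Classical}\\
$d_p$&Lower bound for the Haar system&\eqref{HaarLower}\\
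$\gamma_p$&Supremum of the norms of the $T_{P,Q}$&\eqref{Gamma}\\
\hline
\end{tabular}
\end{center}

\end{document}
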